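\documentclass[letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\tildeM}{\widetilde{M}}
\newcommand{\tw}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}
\newtheorem*{FR}{Fujiki Relations}
\newtheorem*{NF}{Nieper's Formula}
\newtheorem*{SR}{Salamon's Relation}
\newtheorem*{LLV}{Looijenga--Lunts--Verbitsky Theorem}

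\title{The Hodge Structure of O'Grady 6\\ Via the Exceptional Divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short derivation of the Hodge numbers and the rational Hodge structure of O'Grady's six dimensional symplectic resolutions by restricting cohomology classes to the exceptional divisor.
\end{abstract}

\tableofcontents

\section{Introduction}

Two computations of the cohomology of manifolds of $OG6$ type are known. Mongardi, Rapagnetta, and Sacc\`a \cite{MRS} found the Hodge numbers by constructing a rational double cover of $K3^{[3]}$ type. From those numbers and that cover, Green, Kim, Laza, and Robles \cite{GKLR} obtained the Looijenga--Lunts--Verbitsky ($LLV$) decomposition and the Hodge structure, which Floccari \cite{Flo} lifted to Chow motives. Wu \cite{Wu} instead used the Ng\^o Support Theorem to compare two Lagrangian fibrations. His main theorem expresses the Hodge structure of an O'Grady resolution $\tildeM$ in terms of that of the underlying Abelian surface $J$. In this paper we prove Wu's formula, for every Abelian surface (see Theorem \ref{main}), without a fibration, a cover, or the cohomology of any other hyperk\"ahler sixfold.

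The proof rests on three observations about the exceptional divisor $E \subset \tildeM$, whose class we call $e$. First, $E$ has no odd cohomology, so $e$ annihilates the odd cohomology of $\tildeM$. As the $LLV$ algebra is simple, that cohomology must vanish. Second, $c_2+e^2$ vanishes on $E$ away from $256$ quadrics. This forces $c_2$ to be a multiple of the dual $\frakq$ of the Beauville--Bogomolov form, and universal formulas then give the Chern and Hodge numbers. Third, $E$ provides a copy of $H^2(J \times J^\vee)$ inside $H^4(\tildeM)$, and only one $LLV$ decomposition with these Hodge numbers can contain it. Apart from general theorems on hyperk\"ahler manifolds, the inputs are the description of the resolution and of its second cohomology group, due to O'Grady, Lehn--Sorger, and Perego--Rapagnetta. We note that \cite{Wu} does not need the second cohomology group as an input.

Several ideas come from earlier work. Beckmann and Song \cite{BS} deduced the identity $c_2=2\frakq$ from the known invariants of $OG6$, and observed that identities of this kind determine Chern numbers. We prove the identity directly and then go in the opposite direction. For this we use their Hodge--Riemann criterion \cite[Proposition 2.3]{BS}, which goes back to Guan \cite{Guan}. Numerical consequences of $c_2 \in \bbQ\frakq$ for general sixfolds are studied in \cite{FWWZ}. Restriction to Lagrangian subvarieties is a source of numerical relations in \cite{HHT}, and $E$ is used in \cite{RO} to compute the Riemann--Roch polynomial. The reduction to two candidate $LLV$ decompositions, distinguished by the Hodge structure on $H^4$, is taken from \cite{GKLR}; Lemma \ref{gysin} replaces their use of the double cover. To our knowledge, the proofs of Propositions \ref{odd} and \ref{c2} are new.

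\section{Preliminaries}

\subsection{Notation}

Varieties are complex, and cohomology has rational coefficients unless stated otherwise. We view $H^*(X)$ as a graded Hodge structure. The symbol $\tw{k}$ stands for $[-2k](-k)$, so it raises both degree and weight by $2k$. We use freely that two rational representations which are isomorphic over $\bbC$ are isomorphic over $\bbQ$.

\subsection{General Results on Hyperk\"ahler Sixfolds}\label{general}

Let $X$ be an irreducible holomorphic symplectic sixfold with $b_2=8$, and let $q$ be any nonzero rational multiple of its Beauville--Bogomolov form. The dual class is $\frakq=\sum_i \alpha_i^2/q(\alpha_i) \in H^4(X)$, where $(\alpha_i)$ is an orthogonal basis of $H^2(X)$. The odd Chern classes of $X$ vanish, $\chi(\calO_X)=4$, and $h^{a,b}=h^{6-a,b}$.

\begin{FR}[{\cite{Fuj,Huy}; see \cite[Theorem 2.1]{BS}}]
If $\gamma \in H^{4k}(X)$ is a polynomial in $\frakq$ and the Chern classes, there is a constant $C(\gamma)$ such that
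\begin{equation*}
\int \gamma\,\alpha^{6-2k}=C(\gamma)\,q(\alpha)^{3-k} \quad \text{for all } \alpha \in H^2(X,\bbR).
\end{equation*}
Moreover, $C(1) \neq 0$.
\end{FR}

Applying the Laplacian of $q$ to both sides gives $C(\frakq\gamma)=\frac{12-2k}{5-2k}\,C(\gamma)$ for $k \leq 2$ (cf. \cite[Proposition 2.4]{BS}). Define $\kappa$ by $C(1)=15\kappa$. Then
\begin{equation}\label{qconstants}
C(\frakq)=36\kappa, \qquad C(\frakq^2)=120\kappa, \qquad \int \frakq\gamma=8\,C(\gamma) \ \text{ when } k=2.
\end{equation}

\begin{NF}[{\cite{Nie}; see \cite[Theorem 2.5]{BS}}]
There are constants $a,r$ such that $\int \sqrt{\td_X}\,\exp(\alpha)=a\,(q(\alpha)+r)^3$ for all $\alpha \in H^2(X,\bbR)$.
\end{NF}

\begin{SR}[{\cite[Theorem 4.1]{Sal}}]
$b_6=6b_4-16b_3+30b_2+70$.
\end{SR}

Let $\frakg \subset \mathfrak{gl}(H^*(X))$ be the $LLV$ algebra, generated by the Lefschetz operators of degree two classes and their duals. It preserves the parity of degrees and contains the operator $L_\alpha$ of multiplication by any $\alpha \in H^2(X)$. The $\frakg$-module $H^*(X)$ depends only on the cohomology ring, so it is a deformation invariant. Let
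\begin{equation*}
V \coloneqq \bbQ \oplus H^2(X) \oplus \bbQ\tw{2},
\end{equation*}
a graded Hodge structure in degrees $0,2,4$. Extend $q$ to $V$ by making the two outer summands a hyperbolic plane orthogonal to $H^2(X)$.

\begin{LLV}[{\cite{LL,Ver}; see \cite[\S 2]{GKLR}}]
There is an isomorphism $\frakg \simeq \mathfrak{so}(V)$ with the following properties.
\begin{enumerate}
\item There are $\eta,\eta' \in \frakg_\bbC$ which act on $H^{a,b}(X)$ by $a+b-6$ and $a-b$, and on $V^{a,b}$ by $a+b-2$ and $a-b$, respectively.
\item The subalgebra $SH \subset H^*(X)$ generated by $H^2(X)$ is a $\frakg$-submodule, and $SH \oplus V \simeq \Sym^3 V$.
\end{enumerate}
\end{LLV}

By the first property, every $\frakg$-linear map $V^{\otimes k} \to H^*(X)$ is a morphism of graded Hodge structures $V^{\otimes k}\tw{3-k} \to H^*(X)$.

\subsection{The Varieties \texorpdfstring{$\tildeM$}{tildeM}, \texorpdfstring{$M$}{M} and the Divisor \texorpdfstring{$E$}{E}}\label{varieties}

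Let $J$ be an Abelian surface and set $A \coloneqq J \times J^\vee$. Fix a Mukai vector $v=2v_0$, where $v_0$ is primitive and effective with $v_0^2=2$, and a $v$-generic polarization. The moduli space of semistable sheaves with Mukai vector $v$ maps to $A$ by the sum of the second Chern class and the determinant. Let $M$ be a fiber of this map, let $\Sigma$ be the reduced singular locus of $M$, and let $\pi \colon \tildeM \to M$ be the blow up of $\Sigma$. Let $E$ be the reduced exceptional divisor and $e \in H^2(\tildeM)$ its class. The case considered in \cite{Wu} is that of a Jacobian with $NS(J)=\bbZ\theta$ and $v=(0,2\theta,-2)$.

We need the following standard facts. The first is in \cite{OG}, \cite{LS}, and \cite[Theorems 1.6 and 1.7]{PR}. The other two are in \cite{OG} and \cite[Th\'eor\`eme 4.5]{LS}, and are recalled in this form in \cite[\S 2]{MRS}.
\begin{enumerate}
\item[(F1)] $\tildeM$ is an irreducible holomorphic symplectic sixfold of $OG6$ type, and $b_2=8$. The map $\pi^*$ is injective on $H^2(M)$. Its image $P$ is isomorphic, as a Hodge structure, to $v^\perp$ in the Mukai Hodge structure $H^2(J) \oplus \bbQ(-1)^{\oplus 2}$.
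\item[(F2)] $\Sigma \simeq A/\pm 1$. Let $\Sigma^0$ be the complement of its $256$ singular points. Then $M$ has transversal $A_1$ singularities along $\Sigma^0$, so $E^0 \coloneqq \pi^{-1}(\Sigma^0)$ is a smooth $\bbP^1$-bundle over $\Sigma^0$.
\item[(F3)] The fiber $Q$ of $\pi$ over a singular point of $\Sigma$ is the Lagrangian Grassmannian of $\bbC^4$, a smooth quadric threefold. Let $\calU$ be its tautological subbundle. A neighborhood of $Q$ in $\tildeM$ is isomorphic to a neighborhood of the zero section in $T^*Q=\Sym^2\calU$, and $E$ corresponds to the degenerate tensors.
\end{enumerate}
We refer to these $256$ fibers as the quadrics. From now on $X=\tildeM$ in Section \ref{general}, and $c_i \coloneqq c_i(\tildeM)$.

\section{The Exceptional Divisor}

In this section we restrict $e$ and $c_2$ to the two strata of $E$. We then compare the cohomology of $E$ with that of $\tildeM$.

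\subsection{Restrictions to the Strata}

\begin{lem}\label{restrictions}
\begin{enumerate}
\item The class $e$ has degree $-2$ on the fibers of $E^0 \to \Sigma^0$, and $(c_2+e^2)|_{E^0}=0$.
\item On a quadric $Q$ with hyperplane class $h$, we have $e|_Q=-2h$ and $c_2|_Q=-h^2$.
\end{enumerate}
\begin{proof}
The bundle $T\tildeM|_{E^0}$ has a filtration with quotients $T_{E^0/\Sigma^0}$, $\pi^*T\Sigma^0$, and $\calO(E)|_{E^0}$. The rational Chern classes of $T\Sigma^0$ vanish, because this bundle is trivial on the \'etale double cover $A \setminus A[2]$. Since $c_1=0$, we get $c_1(T_{E^0/\Sigma^0})=-e$ and $c(T\tildeM)|_{E^0}=(1-e)(1+e)$. This proves the first part.

By (F3), near $Q$ the divisor $E$ is cut out by the determinant, which is a section of the pullback of $(\det\calU)^{\otimes 2}=\calO_Q(-2)$. Thus $e|_Q=-2h$. The normal bundle of $Q$ is $T^*Q$, and $c(TQ)=(1+h)^5/(1+2h)=1+3h+4h^2+2h^3$. Hence $c_2|_Q=(2\cdot 4-3^2)h^2=-h^2$.
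\end{proof}
\end{lem}

\begin{lem}\label{H2}
There is an orthogonal decomposition $H^2(\tildeM)=P \oplus \bbQ e$. In particular, $q(e) \neq 0$ and $H^2(\tildeM) \simeq H^2(J) \oplus \bbQ(-1)^{\oplus 2}$.
\begin{proof}
Classes in $P$ vanish on the quadrics and $e$ does not, so the direct sum decomposition follows from (F1). For $\beta \in P$ we have $\int e\beta^5=0$, since $\dim \Sigma=4$. By the Fujiki Relations, $q(e,\beta)\,q(\beta)^2=0$. A nondegenerate form of rank eight cannot vanish on the hyperplane $P$, so $q(e,P)=0$. The last claim follows from (F1), since $v$ is a Hodge class with $v^2 \neq 0$.
\end{proof}
\end{lem}

From now on we scale $q$ so that $q(e)=-8$. Computing $\frakq$ from $e$ and an orthogonal basis of $P$, we find $\frakq|_Q=-\frac18(e|_Q)^2=-\frac12h^2$. Therefore
\begin{equation}\label{zQ}
(c_2-2\frakq)|_Q=0 \quad \text{for every quadric } Q.
\end{equation}

\subsection{Odd Cohomology and Cohomology in Degree Four}

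\begin{prop}\label{odd}
$H^{odd}(\tildeM)=0$.
\begin{proof}
The fibers of $p \coloneqq \pi|_E \colon E \to \Sigma$ are copies of $\bbP^1$ and quadrics, so $R^ip_*\bbQ=0$ for odd $i$. The sheaves $R^0p_*\bbQ$ and $R^2p_*\bbQ$ are constant of rank one, generated by $1$ and by $e$ (Lemma \ref{restrictions}). The remaining direct images are supported on finitely many points. As $H^{odd}(\Sigma)=H^{odd}(A)^{\pm 1}=0$, the Leray spectral sequence gives $H^{odd}(E)=0$.

The operator $L_e$ factors through restriction to $E$, so it is zero on $H^{odd}(\tildeM)$. Since $L_e$ is a nonzero element of the simple Lie algebra $\frakg$, all of $\frakg$ acts by zero on $H^{odd}(\tildeM)$. But $\eta$ acts on $H^k(\tildeM)$ by $k-6$, which is nonzero for odd $k$.
\end{proof}
\end{prop}

\begin{lem}\label{gysin}
There is an injection of Hodge structures $H^2(A)(-1) \to H^4(\tildeM)$.
\begin{proof}
Take a resolution of $E$ which is an isomorphism over $E^0$, and let $j$ and $f$ be its maps to $\tildeM$ and $\Sigma$. Since $H^2(A)=H^2(\Sigma)$, the rule $u \mapsto j_*f^*u$ defines a morphism as in the statement. The restriction of $j_*f^*u$ to $E^0$ is $e \cdot \pi^*u$, whose integral along the fibers of $E^0 \to \Sigma^0$ is $-2u|_{\Sigma^0}$. This determines $u$, because $H^2(A) \to H^2(A \setminus A[2])$ is injective.
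\end{proof}
\end{lem}

\section{Chern Classes}

In this section we identify $c_2$ and deduce the Chern numbers of $\tildeM$.

\subsection{The Second Chern Class}

\begin{prop}\label{c2}
$c_2=2\frakq$.
\begin{proof}
Suppose that $y \in H^6(\tildeM)$ vanishes on every quadric. Then $y|_E$ comes from the cohomology of $E$ relative to the quadrics, which is $H^6_c(E^0)$. Since $c_2+e^2$ vanishes on $E^0$, its product with $y$ vanishes on $E$. Hence
\begin{equation}\label{key}
\int (c_2+e^2)\,e\,y=0.
\end{equation}
We apply this twice.

First take $y=e\beta^2$, where $\beta \in P$ and $q(\beta) \neq 0$. Put $\alpha=\beta+te$ in the Fujiki Relations for $c_2$ and for $1$, so that $q(\alpha)=q(\beta)-8t^2$. The coefficients of $t^2$ and $t^4$, respectively, give
\begin{equation*}
\int c_2\,e^2\beta^2=-\tfrac{8}{3}\,C(c_2)\,q(\beta), \qquad \int e^4\beta^2=192\,\kappa\, q(\beta).
\end{equation*}
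These sum to zero by Equation \ref{key}, so $C(c_2)=72\kappa=2C(\frakq)$. Thus $z \coloneqq c_2-2\frakq$ satisfies $\int z\alpha^4=0$ for all $\alpha$. By polarization, $z$ is orthogonal to every product of four classes of degree two.

Next take $y=ze$, which is allowed by Equation \ref{zQ}. We have $c_2+e^2=z+(2\frakq+e^2)$, and $z$ is orthogonal to $(2\frakq+e^2)e^2$. So Equation \ref{key} says that $\int z^2e^2=0$, that is, $C(z^2)=0$.

Now let $\omega$ be a K\"ahler class. The class $z\omega^3$ pairs to zero with $H^2(\tildeM)$, so it vanishes. Thus $z$ is a real primitive class of type $(2,2)$ with $\int z^2\omega^2=C(z^2)q(\omega)=0$. The Hodge--Riemann relations give $z=0$.
\end{proof}
\end{prop}

\subsection{The Chern Numbers}

When the odd Chern classes of a sixfold vanish, the usual expansions read
\begin{align*}
\sqrt{\td}&=1+\frac{c_2}{24}+\frac{7c_2^2-4c_4}{5760}+\frac{31c_2^3-44c_2c_4+16c_6}{967680},\\
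\td&=1+\frac{c_2}{12}+\frac{3c_2^2-c_4}{720}+\frac{10c_2^3-9c_2c_4+2c_6}{60480},\\
\ch(\Omega^1)&=6-c_2+\frac{c_2^2-2c_4}{12}-\frac{c_2^3-3c_2c_4+3c_6}{360}.
\end{align*}

\begin{prop}\label{chern}
We have $\int c_2^3=30720$, $\int c_2c_4=7680$, and $\int c_6=1920$. Moreover, $\chi(\Omega^1_{\tildeM})=-24$.
\begin{proof}
Since $C(1)=15\kappa$ and $C(c_2)=72\kappa$, the cubic in Nieper's Formula begins with $\frac{\kappa}{48}q^3+\frac{\kappa}{8}q^2$. It is therefore $\frac{\kappa}{48}(q+2)^3$. Its two remaining coefficients give
\begin{equation*}
7C(c_2^2)-4C(c_4)=2880\kappa, \qquad \int (31c_2^3-44c_2c_4+16c_6)=161280\kappa.
\end{equation*}
By Proposition \ref{c2} and Equation \ref{qconstants}, $C(c_2^2)=480\kappa$. The first identity now gives $C(c_4)=120\kappa$. Using $c_2=2\frakq$ and Equation \ref{qconstants} again, and then the second identity, we obtain
\begin{equation*}
\int c_2^3=7680\kappa, \qquad \int c_2c_4=1920\kappa, \qquad \int c_6=480\kappa.
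\end{equation*}
It follows that $\int \td=\kappa$, so $\kappa=\chi(\calO_{\tildeM})=4$. Finally,
\begin{equation*}
\chi(\Omega^1_{\tildeM})=\int \ch(\Omega^1)\td=6\chi(\calO_{\tildeM})-\frac{1}{240}\int (c_2c_4+2c_6)=-24. \qedhere
\end{equation*}
\end{proof}
\end{prop}

\begin{rmk}
The Euler characteristic $1920$ and the Fujiki constant $15\kappa=60$ agree with the values found by Rapagnetta in \cite{Rap}.
\end{rmk}

\section{The Cohomology of \texorpdfstring{$\tildeM$}{tildeM}}

\subsection{The Betti and Hodge Numbers}

\begin{cor}\label{hodge}
A manifold of $OG6$ type has no odd cohomology, and $b_4=199$, $b_6=1504$, $h^{3,1}=12$, $h^{2,2}=173$, $h^{3,3}=1144$.
\begin{proof}
It suffices to consider $\tildeM$. By Propositions \ref{odd} and \ref{chern}, $18+2b_4+b_6=1920$, and Salamon's Relation reads $b_6=6b_4+310$. This gives $b_4$ and $b_6$. Since $h^{1,5}=h^{1,1}=6$, we have $-24=\chi(\Omega^1_{\tildeM})=-12-h^{3,1}$. The other two numbers follow from $h^{4,0}=h^{6,0}=1$, $h^{5,1}=6$, and $h^{4,2}=h^{2,2}$.
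\end{proof}
\end{cor}

\subsection{The Hodge Structure}

Set $H \coloneqq H^1(J)$, with the symplectic form given by a polarization. The Hodge group of $J$ lies in $\Sp(H)$, and equals it when $J$ is very general \cite[Proposition 17.4.2]{BL}. Let $T$ be the primitive part of $H^2(J)$ and let $S \coloneqq \Sym^2 H$. These are irreducible representations of $\Sp(H)$ of dimensions $5$ and $10$. They are the vector and adjoint representations of $\mathfrak{sp}_4 \simeq \mathfrak{so}_5$. As representations,
\begin{equation}\label{sp4}
H^3(J) \simeq H, \quad H^2(J) \simeq T \oplus \bbQ, \quad H^{\otimes 2} \simeq S \oplus T \oplus \bbQ, \quad \Lambda^2T \simeq \Lambda^3T \simeq S,
\end{equation}
and $\Sym^2T$ is the sum of irreducible representations of dimensions $14$ and $1$.

\begin{prop}\label{llv}
For every manifold $X$ of $OG6$ type there is an isomorphism of $\frakg$-modules, and hence of graded Hodge structures,
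\begin{equation*}
H^*(X) \simeq \Sym^3V \oplus \Lambda^3V \oplus V^{\oplus 134}\tw{2} \oplus \bbQ^{\oplus 240}\tw{3}.
\end{equation*}
\begin{proof}
By deformation invariance we may take $X=\tildeM$, with $J$ a very general principally polarized surface. Write $H^*(X)=SH \oplus H'$ as $\frakg$-modules. The submodule $SH$ has dimension $210$ and contains everything in degrees $0,2,10,12$. Its degree four part is $\Sym^2H^2(X)$, which has dimension $36$ and $h^{3,1}=6$. By Corollary \ref{hodge}, $H'$ lies in degrees $4,6,8$ and has $h^{3,1}=6$.

Choose standard coordinates on the weights of $\frakg_\bbC=\mathfrak{so}_{10}$ so that the first coordinate is the eigenvalue of $\eta/2$. A highest weight $\mu_1 \geq \dots \geq \mu_4 \geq |\mu_5|$ of $H'_\bbC$ then has $\mu_1 \in \{0,1\}$. So each irreducible summand is either $\Lambda^kV_\bbC$ with $0 \leq k \leq 4$, or one of the two halves of $\Lambda^5V_\bbC$. The degree four part of $\Lambda^kV\tw{3-k}$ is a Tate twist of $\Lambda^{k-1}H^2(X)$, with $h^{3,1}=\binom{6}{k-2}$. A reflection in a vector of $H^{1,1}(X)$ fixes $\eta$ and $\eta'$ and exchanges the halves of $\Lambda^5V_\bbC$, so these contribute equally. We obtain the following table.
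\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Summand & trivial & $V$ & $\Lambda^2V$ & $\Lambda^3V$ & $\Lambda^4V$ & half of $\Lambda^5V$\\ \hline
$b_4$ & 0 & 1 & 8 & 28 & 56 & 35\\ \hline
$h^{3,1}$ & 0 & 0 & 1 & 6 & 15 & 10\\ \hline
\end{tabular}
\end{center}
Thus, apart from copies of $V$ and $\bbQ$, the module $H'$ is either $(\Lambda^2V)^{\oplus 6}$ or $\Lambda^3V$.

In the first case, $H^4(X)$ is a sum of $\Sym^2H^2(X)$ and of Tate twists of $H^2(X)$ and $\bbQ$. By Lemma \ref{H2}, $H^2(X) \simeq T \oplus \bbQ(-1)^{\oplus 3}$, so every simple Hodge substructure of $H^4(X)$ has dimension $1$, $5$, or $14$. This contradicts Lemma \ref{gysin}, because $H^2(A)$ contains $H^{\otimes 2}$ and hence the simple Hodge structure $S$ of dimension $10$.

So the second case holds. The multiplicity of $V$ in $H'$ is $199-36-28=135$, and that of $\bbQ$ is $1920-210-120-1350=240$. We conclude using $SH \oplus V \simeq \Sym^3V$.
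\end{proof}
\end{prop}

\begin{thm}\label{main}
Let $J$ be any Abelian surface and let $\tildeM$ be as in Section \ref{varieties}. Put $U=H^{ev}(J,\bbQ)$ and $W=H^{odd}(J,\bbQ)$. There is an isomorphism of graded rational Hodge structures
\begin{equation*}
H^*(\tildeM) \simeq \Sym^3U \oplus \big((U^{\otimes 2})^{\oplus 2} \oplus W^{\otimes 2}\big)\tw{1} \oplus U^{\oplus 137}\tw{2} \oplus \bbQ^{\oplus 512}\tw{3}.
\end{equation*}
\begin{proof}
Lemma \ref{H2} gives $V \simeq U \oplus \bbQ^{\oplus 2}\tw{1}$. Therefore
\begin{align*}
\Sym^3V &\simeq \Sym^3U \oplus (\Sym^2U)^{\oplus 2}\tw{1} \oplus U^{\oplus 3}\tw{2} \oplus \bbQ^{\oplus 4}\tw{3},\\
\Lambda^3V &\simeq \Lambda^3U \oplus (\Lambda^2U)^{\oplus 2}\tw{1} \oplus U\tw{2},
\end{align*}
and Proposition \ref{llv} becomes
\begin{equation*}
H^*(\tildeM) \simeq \Sym^3U \oplus \Lambda^3U \oplus (U^{\otimes 2})^{\oplus 2}\tw{1} \oplus U^{\oplus 138}\tw{2} \oplus \bbQ^{\oplus 512}\tw{3}.
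\end{equation*}
It remains to show that $\Lambda^3U \oplus U\tw{2} \simeq W^{\otimes 2}\tw{1}$. Since the Hodge group lies in $\Sp(H)$, it is enough to compare the two sides in each degree as representations of $\Sp(H)$. Both lie in degrees $4,6,8$. By Equation \ref{sp4}, the left side is
\begin{align*}
\Lambda^2H^2(J) \oplus \bbQ &\simeq S \oplus T \oplus \bbQ \simeq H^{\otimes 2} && \text{in degrees } 4 \text{ and } 8,\\
\Lambda^3H^2(J) \oplus H^2(J)^{\oplus 2} &\simeq (S \oplus T \oplus \bbQ)^{\oplus 2} \simeq (H^{\otimes 2})^{\oplus 2} && \text{in degree } 6.
\end{align*}
These are the graded pieces of $W^{\otimes 2}\tw{1}$, because $W$ consists of one copy of $H$ in degree $1$ and one in degree $3$.
\end{proof}
\end{thm}

\end{document}
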